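\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{open}{Open problem}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\|#1\|}
\newcommand\ab[1]{\lvert #1\rvert}
\newcommand\dd{\,\mathrm{d}}

\title{The Heisenberg uncertainty principle: a shorter variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wigderson and Wigderson deduced from their primary uncertainty principle that Heisenberg's inequality holds for every $k$-Hadamard operator, every moment above the first, and every $L^q$ norm with $q>1$. We give a simpler deduction. It uses neither H\"older's inequality nor Cauchy--Schwarz, and consists of integrating two pointwise facts: that $u^q\le u$ on $[0,1]$, and that a parabola lies above its tangents. It also improves the constants, and for $q=\infty$ it gives the best constant for this class of operators.
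\end{abstract}

\section{Introduction}

\subsection{Background}

Heisenberg's uncertainty principle says that a function and its Fourier transform cannot both have small variance. Wigderson and Wigderson \cite{WW} found that, up to the constant, this needs very little about the Fourier transform. Define the \emph{width} of a non-zero function $g\in L^1\cap L^\infty$ by
\[
	w(g)=\frac{\norm g_1}{\norm g_\infty}.
\]
Their \emph{primary uncertainty principle} states that $w(f)w(Af)\ge k$ for a large class of operators $A$, called $k$-Hadamard. Other uncertainty principles follow by bounding other measures of spread in terms of the width. In particular, with $V(g)=\int x^2\ab{g(x)}^2\dd x$, they proved that
\[
	V(f)V(Af)\ge C_q\,k^{3-2/q}\norm f_q^2\norm{Af}_q^2\qquad(1<q\le\infty),
\]
along with an extension to all moments above the first. For the Fourier transform and $q=2$, the extension goes back to Cowling and Price \cite{CoPr}.

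This Heisenberg theorem, stated in full as Theorem \ref{thm:WW} below, is the result whose proof we simplify. The name ``main theorem'' is given in \cite{WW} to the primary principle itself. That principle is proved by multiplying two hypotheses together; we include the proof and do not claim to shorten it. The work lies in getting from there to the moments.

In \cite{WW} this is done in several steps. The primary principle is first converted into an uncertainty principle for the ratio $\norm g_1/\norm g_q$. A radius is then chosen in terms of this ratio and $q$. The mass of $g$ is estimated by H\"older's inequality inside that radius and by Cauchy--Schwarz outside it, and the result is solved for the ratio. Tang \cite{Tang} and Dias, Luef, and Prata \cite{DLP} extended the framework to higher dimensions under further hypotheses on the operator, and \cite{DLP} also covers $q=1$. The most recent treatment of the moment estimate that we know, by Menezes \cite[Theorem 3.1]{Menezes}, again applies H\"older's inequality on both sides of a radius, which it then optimizes.

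\subsection{The idea: comparison with one function}

We keep the two-step plan of \cite{WW}, but never leave the width. Scale $g$ to have height $1$, so that its width is its mass. Then the $L^q$ norm is at most $w(g)^{1/q}$, and this is the only place where $q$ appears. For the $r$th moment, we compare $\ab g$ with the function
\[
	\varphi(x)=\min\{1,\ab{T/x}^r\}
\]
of the same mass. One pointwise inequality shows that $\varphi$ has the smaller moment, and the moment of $\varphi$ is an integral of powers of $x$.

The ingredients have a history. The bound on the $L^q$ norm is also used in \cite{WW}. The bound on the moment is an endpoint case of the inequalities of Carlson and Levin, whose sharp forms have long been studied (see \cite{BBPP}), and we claim no priority for it. The comparison is a Lagrange multiplier argument, of the kind that proves the bathtub principle \cite[Theorem 1.14]{LiLo}. Lauren\c cot \cite{Laurencot} likewise expands a square around the extremal function to sharpen Carlson's original inequality. Our contribution is to observe that this one comparison gives the whole theorem, for all $q$ at once.

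\subsection{Outline of the paper}

Section \ref{sec:primary} recalls the definitions and proves the primary principle. The new proof is in Section \ref{sec:proof}, and these two parts use no outside results. Section \ref{sec:tight} discusses tightness. Appendix \ref{sec:appendix} contains a comparison of constants and a construction, neither of which is needed for the proof.

\section{The primary uncertainty principle and \texorpdfstring{$k$}{k}-Hadamard operators}\label{sec:primary}

We begin with the abstract form of the principle.

\begin{thm}[Primary uncertainty principle {\cite[Theorem 2.1]{WW}}]\label{thm:primary}
Let $X,Y$ be vector spaces, each carrying norms $\norm\cdot_1$ and $\norm\cdot_\infty$. Let $A:X\to Y$ and $B:Y\to X$ be linear maps with $\norm A_{1\to\infty},\norm B_{1\to\infty}\le1$. If $\norm{BAv}_\infty\ge k\norm v_\infty$, then $\norm v_1\norm{Av}_1\ge k\norm v_\infty\norm{Av}_\infty$.
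\end{thm}

\begin{proof}
Multiply $\norm v_1\ge\norm{Av}_\infty$ by $\norm{Av}_1\ge\norm{BAv}_\infty\ge k\norm v_\infty$.
\end{proof}

Now let $A:L^1(\R)\to L^\infty(\R)$ be linear with $\norm A_{1\to\infty}\le1$. For $h\in L^1$, the function $A^*h\in L^\infty$ is defined by requiring $\int\overline v\,A^*h=\int\overline{Av}\,h$ for all $v\in L^1$. The right side has absolute value at most $\norm v_1\norm h_1$, so $\norm{A^*h}_\infty\le\norm h_1$.

\begin{Def}[\cite{WW}]
A function $f$ is \emph{doubly $L^1$} if $f,Af\in L^1$. For $k>0$, an operator $A$ as above is \emph{$k$-Hadamard} if $\norm{A^*Af}_\infty\ge k\norm f_\infty$ for every doubly $L^1$ function $f$.
\end{Def}

For example, the Fourier transform is $1$-Hadamard. If $A$ is $k$-Hadamard and $f\ne0$ is doubly $L^1$, then the two inequalities in the proof above hold with $B=A^*$ and $v=f$. They show that $f$ and $Af$ are bounded and non-zero, and that
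\begin{equation}\label{eq:primary}
	w(f)\,w(Af)\ge k.
\end{equation}

\section{The Heisenberg uncertainty principle}

Write $M_r(g)=\int\ab x^r\ab{g(x)}^2\dd x\in[0,\infty]$, so that $V=M_2$. Exponents at $q=\infty$ are read as limits. Here is the theorem to be proved.\footnote{In two displays of \cite{WW}, $\hat f$ is printed where $Af$ is meant.}

\begin{thm}[Wigderson--Wigderson {\cite[Theorems 4.11 and 4.14]{WW}}]\label{thm:WW}
Let $1<r,s<\infty$ and $1<q\le\infty$. There are constants $C_{r,q},C_{s,q}>0$ such that every $k$-Hadamard operator $A$ and doubly $L^1$ function $f$ satisfy
\begin{equation}\label{eq:WW}
	M_r(f)^{\frac{q-1}{qr+q-2}}M_s(Af)^{\frac{q-1}{qs+q-2}}\ge C_{r,q}C_{s,q}\,k^{1-\frac1q}\norm f_q^{\frac{2q-2}{qr+q-2}}\norm{Af}_q^{\frac{2q-2}{qs+q-2}}.
\end{equation}
Moreover, $V(f)V(Af)\ge C_q\,k^{3-2/q}\norm f_q^2\norm{Af}_q^2$ with $C_q=2^{-\frac{10q-8}{q-1}}$.
\end{thm}

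\subsection{A proof for all moments and all norms}\label{sec:proof}

We prove a slightly stronger statement, in which $f$ and $Af$ may be measured in different norms. Let
\[
	c_r=\frac2{r+1}\left(\frac{r-1}{2r}\right)^r,\qquad\text{so that}\qquad c_2=\frac1{24}.
\]

\begin{thm}[Heisenberg uncertainty principle for moments]\label{thm:main}
Let $1<r,s<\infty$ and $1\le p,q\le\infty$. If $A$ is $k$-Hadamard and $f\ne0$ is doubly $L^1$, then
\[
	\left(\frac{M_r(f)}{c_r\norm f_p^2}\right)^{\frac1{r+1-2/p}}\left(\frac{M_s(Af)}{c_s\norm{Af}_q^2}\right)^{\frac1{s+1-2/q}}\ge k.
\]
\end{thm}

\begin{proof}
Both exponents are positive. By (\ref{eq:primary}), it is enough to show that each factor is at least the corresponding width, that is, that
\begin{equation}\label{eq:universal}
	\frac{M_r(g)}{\norm g_p^2}\ge c_r\,w(g)^{r+1-2/p}
\end{equation}
for all non-zero $g\in L^1\cap L^\infty$. Put $u=\ab g/\norm g_\infty$ and $w=w(g)$, so that $0\le u\le1$ and $\int u=w$. Replacing $g$ by $u$ does not change (\ref{eq:universal}). Since $u^p\le u$, we have $\norm u_p\le w^{1/p}$ (trivially so if $p=\infty$). It remains to show that $M_r(u)\ge c_rw^{r+1}$.

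Let $\varphi(x)=\min\{1,\ab{T/x}^r\}$, where $T=\frac{r-1}{2r}w$. Then
\[
	\int\varphi=2T\left(1+\frac1{r-1}\right)=w,\qquad
	M_r(\varphi)=2T^{r+1}\left(\frac1{r+1}+\frac1{r-1}\right)=c_rw^{r+1}.
\]
At every point $x$,
\begin{equation}\label{eq:pointwise}
	\ab x^r(u^2-\varphi^2)\ \ge\ 2\ab x^r\varphi\,(u-\varphi)\ \ge\ 2T^r(u-\varphi).
\end{equation}
The first inequality is $(u-\varphi)^2\ge0$. The second is an equality when $\ab x\ge T$. When $\ab x<T$, it holds because $\ab x^r\varphi\le T^r$ and $u-\varphi=u-1\le0$. The right side of (\ref{eq:pointwise}) has integral zero, so $M_r(u)\ge M_r(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WW}]
The case $f=0$ is trivial. Otherwise, take $p=q$ in Theorem \ref{thm:main}. Raising it to the power $1-1/q$ gives (\ref{eq:WW}) with $C_{r,q}=c_r^{(q-1)/(qr+q-2)}$. If $s=r$, raising it to the power $r+1-2/q$ gives
\[
	M_r(f)M_r(Af)\ge c_r^2\,k^{r+1-2/q}\norm f_q^2\norm{Af}_q^2.
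\]
For $r=2$ the constant is $1/576$, which exceeds $2^{-10}\ge C_q$.
\end{proof}

\begin{rem}
In the classical case $r=q=2$, the constant improves from $1/4096$ to $1/576$. The constants $C_{r,q}$ are left unspecified in \cite[Theorem 4.14]{WW}, but its proof supplies values. Ours are larger for all $r$ and $q$; see Appendix \ref{sec:constants}.
\end{rem}

\subsection{Tightness and an open question}\label{sec:tight}

Our proof uses nothing about $A$ beyond (\ref{eq:primary}). The next proposition, proved in Appendix \ref{sec:construction}, shows that for non-negative compactly supported functions the definition offers nothing more. We state it on $\R^n$, where all the definitions read the same.

\begin{prop}\label{prop:realize}
Let $f,g:\R^n\to[0,\infty)$ be non-zero, bounded, measurable, and compactly supported, with $\norm g_\infty=\norm f_1$. Then $g=Af$ for some $k$-Hadamard operator $A$ with $k=w(f)w(g)$.
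\end{prop}

It follows that Theorem \ref{thm:main} is best possible for every $k$ when $p,q\in\{1,\infty\}$. Indeed, for these norms (\ref{eq:universal}) is an equality at $\varphi$, and the ratio of its two sides is unchanged by dilation and scalar multiplication. Take $f$ and $g$ to be $\min\{1,\ab x^{-r}\}$ and $\min\{1,\ab x^{-s}\}$, cut off at $\ab x=R$. Dilate $f$ so that $w(f)w(g)=k$, scale $g$ so that $\norm g_\infty=\norm f_1$, and let $R\to\infty$. In particular, $1/576$ is the optimal constant for the variance when $q=\infty$.

The restriction $r>1$ is also needed. More generally, suppose $0<r\le n$, and define $h(x)=\min\{1,\ab x^{-n}/\log(e+\ab x)\}$ on $\R^n$. Then $M_r(h)<\infty$ and $h\notin L^1$. Let $h_R$ be $h$ cut off at $\ab x=R$, and set $m=\norm{h_R}_1$, $f(x)=h_R(m^{2/n}x)$, and $g=h_R/m$. Proposition \ref{prop:realize} gives a $1$-Hadamard operator with $Af=g$, and yet
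\[
	\frac{M_r(f)}{\norm f_2^2}\cdot\frac{M_r(Af)}{\norm{Af}_2^2}=m^{-2r/n}\left(\frac{M_r(h_R)}{\norm{h_R}_2^2}\right)^2\longrightarrow0\qquad\text{as }R\to\infty.
\]
So for $n\ge2$, Heisenberg's inequality needs a further hypothesis on the operator, as suggested in \cite{DLP}. The failure of the single-function estimate in this range was already known \cite{DLP,Menezes}, and Ayoush \cite{Ayoush} has related counterexamples for $k$-Hadamard matrices. Our operators are degenerate, since their only doubly $L^1$ functions are the multiples of $f$. These examples therefore say nothing about narrower classes, such as unitary operators.

\begin{open}
What is the best constant in the variance inequality for $k$-Hadamard operators when $1<q<\infty$? For $q=2$ it lies between $1/576$ and the Fourier value $1/(16\pi^2)$.
\end{open}

\appendix
\section{Proofs of two supplementary facts}\label{sec:appendix}

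\subsection{Comparison of constants}\label{sec:constants}

The value in the appendix of \cite{WW} is $C_{r,q}=K^{(q-1)/(qr+q-2)}$, where
\[
	K=(r-1)\,2^{-(r+2)-(r-1)\frac q{q-1}}\le(r-1)\,2^{-2r-1}.
\]
Ours has $c_r$ in place of $K$. We have
\[
	\frac{c_r}{(r-1)2^{-2r-1}}=\frac{2^{r+2}}{r+1}\max_{0\le t\le1}t^{r-1}(1-t)\ge\frac{2(4/3)^r}{r+1},
\]
since the maximum is attained at $t=1-1/r$ and is at least the value at $t=2/3$. The convex function $2(4/3)^r$ lies above its tangent at $r=2$. That tangent has slope $\frac{32}9\log\frac43>1$ and exceeds $2$ at $r=1$. Hence $2(4/3)^r>r+1$ for $r\ge1$, and so $c_r>K$.

\subsection{Proof of Proposition \ref{prop:realize}}\label{sec:construction}

\begin{proof}
Let $Q$ be a cube containing both supports, and partition $\R^n\setminus Q$ into sets $E_1,E_2,\ldots$ of infinite measure. List the boxes with rational corners as $J_1,J_2,\ldots$, and put $\theta_j=\int_{J_j}f/\norm f_1\in[0,1]$. Define $Av(y)=\int a(y,x)v(x)\dd x$, where
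\[
	a(y,x)=\begin{cases}
		g(y)/\norm f_1&\text{if }y\in Q,\ x\in Q,\\
		1&\text{if }y\in Q,\ x\notin Q,\\
		\mathbf 1_{J_j}(x)-\theta_j&\text{if }y\in E_j.
	\end{cases}
\]
Then $\ab a\le1$, so $\norm A_{1\to\infty}\le1$, and $Af=g$.

Suppose $v$ is doubly $L^1$. Since $Av$ is constant on each $E_j$, it must vanish there. This says that $v-(\int v)f/\norm f_1$ has integral zero over every $J_j$, so $v$ is a multiple of $f$. We thus only have to check the $k$-Hadamard condition for $f$. For $x\notin Q$ we have $A^*g(x)=\norm g_1$, and therefore
\[
	\norm{A^*Af}_\infty\ge\norm g_1=w(g)\norm f_1=w(f)w(g)\norm f_\infty.\qedhere
\]
\end{proof}

\end{document}
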